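\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newcommand{\oo}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\oc}[2]{\mathopen{]}#1,#2]}
\newcommand{\co}[2]{[#1,#2\mathclose{[}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\chapletter}{}
\newcommand{\division}[1]{\bigskip
  \begin{center}\Large\bfseries #1\end{center}\nopagebreak}
\newcommand{\chap}[2]{\renewcommand{\chapletter}{#1}\division{#1.\ #2}}

\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\chapletter\thesection.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{supplement}{Supplement}
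\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Isomorphisms of Groups of PL-homeomorphisms:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In 1985 R.~Bieri and R.~Strebel studied isomorphisms among the groups
$G(I;A,P)$, a family that includes Thompson's group $F$. They proved that every
such isomorphism is induced by a homeomorphism, and that this homeomorphism is
piecewise linear if the slope group $P$ is not cyclic.

We give a short, self-contained proof of their theorem in its original
generality. The homeomorphism is read off from a nested family of fixed point
sets, and its piecewise linearity comes from the fact that a continuous function
with a dense group of periods is constant. The same fact removes a hypothesis
from a supplement to the theorem, and so answers a question left open in their
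monograph.
\end{abstract}

\division{Introduction}

\section{Background}

A group with enough homeomorphisms of an interval determines that interval. This
principle was established for ordered permutation groups by S.~H.~McCleary
\cite{McC78}, and for locally compact spaces by M.~Rubin \cite{Rub89}. R.~Bieri
and R.~Strebel adapted McCleary's method to generalized Thompson groups, and went
on to find out when the homeomorphisms so obtained are piecewise linear. These
results are the core of Chapter~E of their monograph \cite{BS16}.

Today the homeomorphism is usually obtained from Rubin's theorem, of which there
is a short proof \cite{BEM25}, or from the theory of locally moving groups
\cite{BMRT}. Our aim is to show that much less is needed. No result from the
literature is used below, beyond elementary facts about the real line. The Notes
at the end compare the proof with earlier ones and say which ideas come from
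them.

\section{Outline}

\subsection{The groups $G(I;A,P)$ and $B(I;A,P)$}

A homeomorphism between real intervals is \emph{PL} if it is piecewise affine
with finitely many breaks in each compact subinterval, and \emph{finitary} if it
has finitely many breaks in all. The \emph{support} of a map $g$ is the set
$\supp g$ of points that it moves. A homeomorphism of an open interval $J$ onto
itself is \emph{bounded} if its support lies in a compact subset of $J$. Maps act
on the left, and $[g,h]=ghg^{-1}h^{-1}$.

Let $I\subseteq\R$ be a closed interval with non-empty interior $J$, let
$P\neq\{1\}$ be a multiplicative group of positive reals, and let $A\neq\{0\}$ be
an additive subgroup of $\R$ with $P\cdot A=A$. Since $A$ has arbitrarily small
positive elements, it is dense in $\R$. The group $G(I;A,P)$ consists of the
finitary PL-homeomorphisms of $\R$ that have support in $I$, slopes in $P$ and
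breaks in $A$, and that map $A$ onto itself. We identify its elements with their
restrictions to $J$. Its bounded elements form the subgroup $B=B(I;A,P)$, whose
derived group is denoted by $B'$.

\subsection{Isomorphisms}

Let $(\bar I,\bar A,\bar P)$ be a second triple of the same kind, and let
$\bar J$ be the interior of $\bar I$. The result to be proved combines Theorems
E16.4 and E17.1 of \cite{BS16}.

\begin{maintheorem}[Bieri--Strebel]
Let $G$ and $\bar G$ be groups with
\[
B(I;A,P)'\le G\le G(I;A,P)
\quad\text{and}\quad
B(\bar I;\bar A,\bar P)'\le \bar G\le G(\bar I;\bar A,\bar P),
\]
and let $\alpha\colon G\to\bar G$ be an isomorphism.
\begin{enumerate}
\item There is a unique homeomorphism $\varphi\colon J\to\bar J$ such that
$\alpha(g)=\varphi\circ g\circ\varphi^{-1}$ for all $g\in G$. It maps $A\cap J$
onto $\bar A\cap\bar J$.
\item If $P$ is not cyclic, then $\bar P=P$, and there is a real $s\neq0$ such
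that $\bar A=s\cdot A$ and $\varphi$ is PL with slopes in $s\cdot P$ and breaks
in $A$.
\end{enumerate}
\end{maintheorem}

Here is the idea of the proof. Given $t\in J$, apply $\alpha$ to the elements
supported to the left of $t$, and take the set of common fixed points of the
images. These sets are nested and $\bar G$ permutes them. Hence none of them can
have a gap, for a translate of the gap could be made to straddle one of its
endpoints. Each set turns out to be a ray, and $\varphi(t)$ is its endpoint.

If $P$ is not cyclic, a lemma on periodic functions shows that $\varphi$ is a
power function to the right of each point of $A$. Comparing two nearby points
then forces the exponent to be~$1$.

The proof takes up Sections \ref{sec:general} to \ref{sec:noncyclic}.

\subsection{The full groups}

Sections \ref{sec:supplement} and \ref{sec:aut} contain consequences. The first
of them is the following

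\begin{supplement}
In the setting of the Main Theorem, suppose that $G=G(I;A,P)$.
\begin{enumerate}
\item If $I$ is unbounded, then $\varphi$ is affine near each infinite end of
$J$, and the conclusion of part \textup{(ii)} of the Main Theorem holds even if
$P$ is cyclic.
\item Assume that $I=\R$, or that $P$ is not cyclic and each finite endpoint of
$I$ lies in $A$. Then $\varphi$ is finitary and
$\bar G=G(\bar I;\bar A,\bar P)$. Moreover, $\bar I$ has the same type as $I$
(line, half line or compact interval), and its finite endpoints lie in $\bar A$.
\end{enumerate}
\end{supplement}

This corresponds to Supplement E17.3 and Theorem E18.1 of \cite{BS16}. For
$I\neq\R$, however, the equality of types is a hypothesis there, and Remark
E17.4(ii) asks whether Supplement E17.3 needs it. By part (ii), it does not. The
second consequence is the determination of the isomorphism types and the outer
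automorphism groups (Corollary \ref{cor:aut}).

\chap{A}{Construction of the Homeomorphism}

\section{General results}\label{sec:general}

\subsection{Set-up}

In this section $G$ is any group of increasing homeomorphisms of an open interval
$J$ that satisfies two axioms.
\begin{description}
\item[(Bd)] $G$ contains a bounded element other than $\id$.
\item[(Tr)] Given points $x<y$ and non-empty open intervals $U<V$ in $J$, there
is $g\in G$ with $g(x)\in U$ and $g(y)\in V$.
\end{description}
Here $U<V$ means that $U$ lies entirely to the left of $V$. By (Tr), every
compact subset of $J$ can be moved into every non-empty open subinterval. A
\emph{ray} is a set of the form $J\cap\oc{-\infty}{c}$ or $J\cap\co{c}{\infty}$
with $c\in J$, and $c$ is its \emph{endpoint}.

\subsection{The basic result}

We need two lemmata. The map in the first one is not assumed to be continuous.

\begin{lemma}\label{lem:identity}
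A map $\theta\colon J\to J$ that commutes with every bounded element of $G$ is
the identity.
\end{lemma}

\begin{proof}
Suppose that $u=\theta(t)\neq t$. A bounded element $f\neq\id$ moves all points
of some open interval, and it fixes an open interval pointwise on each side of
that one. By (Tr), some conjugate $h$ of $f$ therefore moves $u$ and fixes $t$.
But $h(u)=\theta(h(t))=u$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $F$ be a closed subset of $J$ with $\varnothing\neq F\neq J$. If every
$g\in G$ satisfies $g(F)\subseteq F$ or $F\subseteq g(F)$, then $F$ is a ray.
\end{lemma}

\begin{proof}
If $F$ is not an interval, it contains points $a<b$ with
$F\cap\oo{a}{b}=\varnothing$. By (Tr) there is $g\in G$ with
\[
a<g(a)<b<g(b).
\]
Then $g(a)\in g(F)\smallsetminus F$ and $b\in F\smallsetminus g(F)$, contrary to
the hypothesis. So $F$ is an interval. It is not compact, for otherwise some
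$g(F)$ would be disjoint from $F$. Hence it is a ray.
\end{proof}

\begin{theorem}\label{thm:basic}
Suppose that $(G,J)$ and $(\bar G,\bar J)$ satisfy \textup{(Bd)} and
\textup{(Tr)}. Then every isomorphism $\alpha\colon G\to\bar G$ is conjugation by
a unique homeomorphism $\varphi\colon J\to\bar J$.
\end{theorem}

\begin{proof}
Choose $k\neq\id$ in $G$ such that $\alpha(k)$ is bounded. By Lemma
\ref{lem:identity} there is a bounded $h\in G$ with $f=[h,k]\neq\id$. In each of
the two groups the bounded elements form a normal subgroup, so $f$ and
$\alpha(f)$ are both bounded.

For $t\in J$, let $L_t$ be the group of those $g\in G$ whose support lies to the
left of $t$. Let $F_t$ be the closed set of points of $\bar J$ that are fixed by
all of $\alpha(L_t)$. The groups $L_t$ increase with $t$, and
$gL_tg^{-1}=L_{g(t)}$. Therefore
\begin{equation}\label{eq:nested}
F_t\supseteq F_u\ \text{ for } t\le u,
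\qquad\text{and}\qquad
\alpha(g)(F_t)=F_{g(t)}\ \text{ for } g\in G.
\end{equation}
Some conjugate of $f$ lies in $L_t$, so $F_t\neq\bar J$. Another conjugate $f_1$
has its support to the right of $t$, and hence commutes with $L_t$. Thus
$\alpha(L_t)$ preserves $\supp\alpha(f_1)$ and fixes its supremum, which is a
point of $\bar J$. So $F_t\neq\varnothing$.

By \eqref{eq:nested} and Lemma \ref{lem:ray}, applied to $\bar G$, each $F_t$ is
a ray. Let $\varphi(t)$ be its endpoint. Nested rays point in the same direction,
so \eqref{eq:nested} shows that $\varphi\colon J\to\bar J$ is weakly monotone and
that
\[
\varphi\circ g=\alpha(g)\circ\varphi\quad\text{for all } g\in G.
\]
In the same way $\alpha^{-1}$ yields a map $\bar\varphi\colon\bar J\to J$. The
composite $\bar\varphi\circ\varphi$ commutes with $G$, and
$\varphi\circ\bar\varphi$ commutes with $\bar G$; by Lemma \ref{lem:identity}
both are identity maps. So $\varphi$ is a monotone bijection between intervals,
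that is, a homeomorphism. If $\varphi_1$ also induces $\alpha$, then
$\varphi^{-1}\circ\varphi_1$ commutes with $G$, whence $\varphi_1=\varphi$.
\end{proof}

\section{Consequences for groups of PL-homeomorphisms}\label{sec:PL}

\subsection{Construction of elements}

Let $p\in P$, and let $a$ and $\Delta>0$ be elements of $A$. Put
$c=a+(1+p)\Delta$. The \emph{bump} on $[a,c]$ with initial slope $p$ is the
homeomorphism that is the identity outside $[a,c]$, has slope $p$ on
$[a,a+\Delta]$, and has slope $1/p$ on $[a+\Delta,c]$. It lies in $G(I;A,P)$ if
$[a,c]\subseteq I$, and in $B$ if $[a,c]\subset J$. If $p>1$, it moves every
point of $\oo{a}{c}$ to the right. The forward orbit of such a point then tends
to $c$, and the backward orbit tends to $a$.

\begin{lemma}\label{lem:elements}
The group $B'$ satisfies \textup{(Bd)} and \textup{(Tr)}. For all $a\in A\cap J$
and $p\in P$, it contains an element $g_{a,p}$ that is the identity to the left
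of $a$ and satisfies $g_{a,p}(a+t)=a+pt$ for small $t\ge0$.
\end{lemma}

\begin{proof}
We first prove the assertions for $B$. Short bumps give (Bd) and the elements
$g_{a,p}$.

Let $W\subseteq J$ be an open interval, $x$ a point of $W$, and $U$ a non-empty
open subinterval of $W$. Fix $p>1$ in $P$. As $A$ and $(1+p)A$ are dense, there
is a bump with initial slope $p$ on an interval $[a,c]\subset W$ such that
$a<x<c$ and one of $a$, $c$ lies in $U$. A power of this bump sends $x$ into $U$,
and its support lies in $W$. To obtain (Tr), use this twice. First move $y$ to a
point $y'\in V$, taking $W=J$. Then move the image of $x$ into $U$, taking
$W=J\cap\oo{-\infty}{y'}$.

To pass to $B'$, let $f\in B$ and $y\in J$. Choose $h\in B$ that moves $\supp f$
to the right of $y$. Then $[f,h]=f\circ(hf^{-1}h^{-1})$ lies in $B'$ and agrees
with $f$ on $J\cap\oc{-\infty}{y}$. So all the assertions carry over.
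\end{proof}

\subsection{Proof of part (i) of the Main Theorem}

By Lemma \ref{lem:elements}, both $G$ and $\bar G$ satisfy (Bd) and (Tr). So
$\varphi$ exists and is unique by Theorem \ref{thm:basic}. Let $a\in A\cap J$ and
$p\in P\smallsetminus\{1\}$. Then $\alpha(g_{a,p})$ is the identity on one side
of $\varphi(a)$, but on no neighbourhood of $\varphi(a)$. Hence $\varphi(a)$ is a
break of $\alpha(g_{a,p})$ and lies in $\bar A$. By symmetry,
$\varphi(A\cap J)=\bar A\cap\bar J$. \qed

\chap{B}{Piecewise Linearity}

\section{Isomorphisms of groups with non-cyclic slope groups}
\label{sec:noncyclic}

From now on $G$, $\bar G$, $\alpha$ and $\varphi$ are as in part (i) of the Main
Theorem.

\subsection{Two auxiliary results}

The first result reduces the problem to finding one interval on which $\varphi$
is affine. It holds for every $P$.

\begin{lemma}\label{lem:spread}
Suppose that $\varphi$ is affine, with slope $s$, on a non-empty open interval
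$U$. Then $\bar P=P$, $\bar A=s\cdot A$, and $\varphi$ is PL with slopes in
$s\cdot P$ and breaks in $A$.
\end{lemma}

\begin{proof}
Fix $a\in A\cap U$. For $p\in P$, the element
$\varphi\circ g_{a,p}\circ\varphi^{-1}$ of $\bar G$ has slope $p$ on one side of
$\varphi(a)$. So $P\subseteq\bar P$, and $P=\bar P$ by symmetry. For $x$ near $0$
we have $\varphi(a+x)=\varphi(a)+sx$, and so, by part (i), $x\in A$ if and only
if $sx\in\bar A$. Scaling by $P$ extends this equivalence to all real $x$.

Given $t\in J$, choose $g\in G$ with $g(t)\in U$. On the neighbourhood
$g^{-1}(U)$ of $t$ we have
\[
\varphi=\alpha(g)^{-1}\circ(\varphi|_U)\circ g .
\]
So $\varphi$ is finitary there, with slopes in $s\cdot P$. If $x$ is one of its
breaks, then $x$ is a break of $g$ or $\varphi(g(x))$ is a break of
$\alpha(g)^{-1}$. In both cases $x\in A$.
\end{proof}

The second result will produce such an interval. In it, ``eventually'' means
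``on some half line $\co{x_1}{\infty}$''. In the hypothesis, this half line may
depend on $d$.

\begin{lemma}\label{lem:periodic}
Let $D$ be a dense subgroup of $\R$ and let $\psi\colon\co{x_0}{\infty}\to\R$ be
continuous. If $x\mapsto\psi(x+d)-\psi(x)$ is eventually constant for each
$d\in D$, then $\psi$ is eventually affine.
\end{lemma}

\begin{proof}
Fix $d_0>0$ in $D$. After subtracting a linear function, we may assume that
eventually $\psi(x+d_0)=\psi(x)$. Then $\psi$ eventually agrees with a continuous
function $\chi\colon\R\to\R$ of period $d_0$. For $d\in D$, the function
$\chi(x+d)-\chi(x)$ is periodic and eventually constant, hence constant. The
constant is $0$ because $\chi$ is bounded. Thus $\chi$ is constant on the dense
set $D$, and so on $\R$.
\end{proof}

\subsection{Proof of part (ii) of the Main Theorem}

Since $P$ is not cyclic, $\log P$ is a dense subgroup of $\R$. Let
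$a\in A\cap J$ and $p\in P$. The PL-homeomorphism $\alpha(g_{a,p})$ fixes
$\varphi(a)$, and it sends $\varphi(a+t)$ to $\varphi(a+pt)$ for small $t>0$. If
$q$ is its slope on the relevant side of $\varphi(a)$, then
\[
\varphi(a+pt)-\varphi(a)=q\cdot\bigl(\varphi(a+t)-\varphi(a)\bigr)
\quad\text{for small } t>0.
\]
So the function $\psi(x)=\log|\varphi(a+e^{-x})-\varphi(a)|$ eventually satisfies
$\psi(x-\log p)-\psi(x)=\log q$. By Lemma \ref{lem:periodic} it is eventually
affine. This means that
\begin{equation}\label{eq:power}
\varphi(a+t)=\varphi(a)+c_a\cdot t^{\,r_a}\quad\text{for small } t>0,
\end{equation}
where $c_a\neq0$, and where $r_a>0$ by continuity.

In particular, $\varphi$ has a finite, non-zero derivative at every point
slightly to the right of $a$. Choose such a point $b$ in $A$. Formula
\eqref{eq:power} holds at $b$ as well, and it is compatible with a finite,
non-zero derivative only if $r_b=1$. So $\varphi$ is affine on an interval to the
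right of $b$, and Lemma \ref{lem:spread} completes the proof of the Main Theorem.
\qed

\section{Proof of the Supplement}\label{sec:supplement}

Now let $G=G(I;A,P)$. The reflection $t\mapsto-t$ conjugates $G$ onto
$G(-I;A,P)$. So it suffices to treat an infinite end on the right and a finite
end on the left. Recall that each element of $\bar G$ is affine near both ends of
$\bar J$.

\subsection{Infinite ends}

Suppose that $\sup J=\infty$, and fix $p\neq1$ in $P$. For $a\in A\cap J$, let
$h_a\in G$ be the identity to the left of $a$ and have slope $p$ to the right of
$a$. Near $\infty$, the commutator $[h_a,h_b]$ is the translation by
$d=(p-1)^2(a-b)$. Every $d$ in the dense group $(p-1)^2A$ arises in this way.
The image $[\alpha(h_a),\alpha(h_b)]$ is a commutator, so it has slope $1$ near
both ends of $\bar J$. Hence $\varphi(t+d)-\varphi(t)$ is eventually constant. By
Lemma \ref{lem:periodic}, $\varphi$ is affine near $\infty$, and Lemma
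\ref{lem:spread} yields the rest of assertion (i).

\subsection{Finite ends}

Suppose that $P$ is not cyclic and that $a=\inf I$ lies in $A$. We know that
$\varphi$ is PL, and we claim that its breaks do not accumulate at $a$. Assume
that they do. Fix $x_0$ with $a+e^{-x_0}\in J$. Then
\[
Z=\{x\ge x_0\mid a+e^{-x}\text{ is a break of }\varphi\}
\]
is a closed, discrete and unbounded set. For $p\in P$, the group $G$ contains a
bump $g$ with left endpoint $a$ and initial slope $p$, and
$\varphi(a+pt)=\alpha(g)(\varphi(a+t))$ for small $t>0$. As $\alpha(g)$ is affine
near the ends of $\bar J$, a large number $x$ lies in $Z$ if and only if
$x-\log p$ does. So $\psi(x)=\dist(x,Z)$ eventually satisfies
$\psi(x-\log p)=\psi(x)$. By Lemma \ref{lem:periodic}, $\psi$ is eventually
affine. Having arbitrarily large zeros, it is eventually $0$, which contradicts
the discreteness of $Z$.

\subsection{Conclusion of the proof}

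Under the hypotheses of (ii), $\varphi$ is thus PL and affine near both ends of
$J$. So it is finitary, and it takes finite ends to finite ends and infinite ends
to infinite ones. Extend its outermost pieces affinely to a homeomorphism of
$\R$. Each piece has slope in $s\cdot P$ and sends some point of $A$ into
$\bar A=s\cdot A$. Hence the extension maps $A$ onto $\bar A$, and in particular
the finite endpoints of $\bar I$ lie in $\bar A$. The extension maps $I$ onto
$\bar I$ and has its breaks in $A$, so it conjugates $G(I;A,P)$ onto the whole of
$G(\bar I;\bar A,\bar P)$. \qed

\section{Isomorphism types and automorphism groups}\label{sec:aut}

\subsection{Comparison of compact intervals}

Let $IP\cdot A$ be the subgroup of $A$ generated by the products $(p-1)a$ with
$p\in P$ and $a\in A$. For positive $b,b'\in A$, write $b\sim b'$ if there is a
PL-homeomorphism $[0,b]\to[0,b']$ with slopes in $P$ and breaks in $A$. Such a
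map and its inverse send points of $A$ to points of $A$. So $\sim$ is an
equivalence relation; it is compatible with addition, and $b\sim pb$ for
$p\in P$. The next criterion is Theorem A4.1 of \cite{BS16}, which we have not
needed so far.

\begin{lemma}\label{lem:criterion}
One has $b\sim b'$ if and only if $b'-b\in IP\cdot A$.
\end{lemma}

\begin{proof}
If the pieces of a map $[0,b]\to[0,b']$ have lengths $a_i$ and slopes $p_i$, then
$b'-b=\sum(p_i-1)a_i$. Conversely, let $d=b'-b=\sum(p_i-1)a_i$. We may assume
that $d>0$ and, since $(p-1)(-a)=(p^{-1}-1)(pa)$, that all $a_i$ are positive.
Choose $p\in P$ so large that $c=pb-\sum a_i$ is positive. Then
\[
b\ \sim\ pb\ =\ c+\sum a_i\ \sim\ c+\sum p_ia_i\ =\ pb+d\ \sim\ b+d. \qedhere
\]
\end{proof}

\subsection{The classification}

Suppose that the finite endpoints of $I$ lie in $A$ and those of $\bar I$ lie in
$\bar A$. After translations and reflections, $I$ is $\R$, $\co{0}{\infty}$ or
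$[0,b]$, and $\bar I$ is $\R$, $\co{0}{\infty}$ or $[0,\bar b]$. If $\bar P=P$
and the intervals have the same type, let $\Sigma$ be the set of reals $s$ that
satisfy $s\cdot A=\bar A$ and, in addition,
\[
s>0\ \text{ for half lines},\qquad
\bar b-|s|\,b\in IP\cdot\bar A\ \text{ for compact intervals}.
\]
In all other cases put $\Sigma=\varnothing$.

\begin{corollary}[cf.\ Sections 17 and 19 of \cite{BS16}]\label{cor:aut}
Assume that $I=\R$ or that $P$ is not cyclic. Then $G(I;A,P)$ and
$G(\bar I;\bar A,\bar P)$ are isomorphic if and only if $\Sigma\neq\varnothing$.
If the two triples coincide, then $\Out G(I;A,P)\cong\Sigma/P$.
\end{corollary}

\begin{proof}
By the Main Theorem and the Supplement, we may assume that $\bar P=P$ and that
the types agree. The isomorphisms then correspond to the finitary
PL-homeomorphisms $\varphi\colon I\to\bar I$ that map $A\cap I$ onto
$\bar A\cap\bar I$, have breaks in $A$, and have slopes in a coset $s\cdot P$
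with $s\cdot A=\bar A$.

Such a map exists precisely if $s\in\Sigma$. For lines, take $t\mapsto st$. For
half lines, $s$ must be positive, and the same map will do. For compact
intervals, the reflection $t\mapsto b-t$ lets us assume that $s>0$. Then
$\varphi$ is $t\mapsto st$ followed by a map $[0,sb]\to[0,\bar b]$ with slopes in
$P$ and breaks in $\bar A$, and Lemma \ref{lem:criterion} applies.

If the triples coincide, $\alpha\mapsto s\cdot P$ is thus a homomorphism of
$\Aut G(I;A,P)$ onto $\Sigma/P$. An automorphism lies in its kernel if and only
if $\varphi\in G(I;A,P)$, that is, if and only if it is inner.
\end{proof}

\division{Notes}
\setcounter{section}{0}
\renewcommand{\thesection}{N\arabic{section}}

\section{Differences between the monograph and this paper}

\subsection{Part (i) of the Main Theorem}

The proof in \cite{BS16} follows \cite{McC78}. It recognizes the relative
position of two supports by a commutator identity, whose verification tracks six
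points. For this it needs approximate $6$-fold transitivity, derived from Theorem
A4.1, and an element $f\neq\id$ of $B'$ with $f(t)\ge t$ for all $t$. The map
$\varphi$ is defined on a dense set and then extended, and the two orientations
are treated in turn. Our proof needs none of these steps.

We have kept three devices from the monograph: the bumps, the commutator that
passes from $B$ to $B'$ (both from its Section~5), and the use of breaks to show
that $\varphi$ maps $A$ to $\bar A$.

Theorem \ref{thm:basic} also implies the general Theorem E16.3 of \cite{BS16}.
Indeed, axiom Ax4 there implies (Tr), and axiom Ax2 is (Bd). Axiom Ax3 provides
non-trivial elements $g_\ell$ and $g_u$ that are the identity near the right end
and near the left end, respectively. Conjugate $g_\ell$ so that $g_u$ moves the
supremum of its support. Then $[g_\ell,g_u]$ is non-trivial and bounded, which
gives (Bd). Axiom Ax1, on positive elements, is not used.

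\subsection{Part (ii) and the Supplement}

Here we follow the route of \cite{BS16} and shorten it. The power law
\eqref{eq:power} comes from Proposition E16.8 and Theorem E17.1, and the argument
of Lemma \ref{lem:spread} from Proposition E16.9. The idea of using one fixed
period to make an identity hold on a uniform domain is also found there.

The saving is due to Lemma \ref{lem:periodic}. The monograph constructs an
isomorphism between groups of germs, shows that it preserves order, extends it by
continuity, and makes the domain uniform. It does this at interior points, at
finite ends and at infinite ends. The one lemma replaces all of that. Its
application to the distance from the set of breaks is what removes the hypothesis
on the type of $\bar I$.

\section{Related articles}

\subsection{Rubin's theorem and the memoir \cite{MR05} by McCleary and Rubin}

The statement of Theorem \ref{thm:basic} is not new. It is a special case of
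\cite[Theorem~2]{MR05}, which allows arbitrary dense chains and a weaker form of
transitivity. The existence of $\varphi$ in the Main Theorem also follows from
Rubin's theorem \cite{Rub89}. The short proof of that theorem by Belk, Elliott
and Matucci \cite{BEM25} expresses disjointness of supports by double
commutators, recovers a poset of regular open sets, and rebuilds the points from
ultrafilters. It applies to far more general spaces than intervals. On an
interval, Lemma \ref{lem:ray} takes the place of all three steps.

\subsection{The papers \cite{Mil} by Militon and \cite{BMRT} by Brum et al.}

These are the closest relatives of Section \ref{sec:general}. In
\cite[Section~3]{Mil}, Militon builds a conjugacy from the fixed point sets of
subgroups defined by their supports, with the help of a fragmentation lemma. He
also remarks that a group commuting with a non-trivial compactly supported
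homeomorphism has a fixed point. We use both ideas.

Brum, Matte Bon, Rivas and Triestino \cite{BMRT} study the actions of a locally
moving group through its subgroups supported on half lines, and they obtain
monotone equivariant maps from the fixed point sets of these subgroups. They also
observe that an action which is minimal on ordered pairs preserves no lamination;
this is the crossing argument of Lemma \ref{lem:ray}. The existence of $\varphi$
can be deduced from their Corollary 4.1.2, or from their alternative between
laminar and locally moving actions.

Those results allow a much more general second action, and they are part of a
structure theory of such groups. The point of Section \ref{sec:general} is that
no such theory is needed when both actions satisfy the same two axioms. One
commutator provides the fixed points. Lemma \ref{lem:identity}, applied on both
sides, then makes $\varphi$ bijective and unique. Thus the proof uses no
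simplicity theorem, no fragmentation and no theory of semi-conjugacies.

\end{document}
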